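\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\V{\mathbb V}
\def\Eh{\hat{\mathbb E}}
\def\eps{\varepsilon}
\def\ip#1{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\HS}{\mathcal{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}

\begin{document}

\title[Scattering near infinity]{Local Surjectivity and Infinite Multiplicity in Hyperbolic $n$-Body Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the outgoing velocities of a beam of hyperbolic solutions of the Newtonian $n$-body problem, for arbitrary masses. In the plane, with $n\ge4$, they fill a whole punctured neighborhood of the incoming velocity $A$ in its energy sphere, provided no $n-1$ of the vectors $A_i$ lie on a line. The same holds in space near such planar beams. In every dimension $d\ge2$ and for every $n\ge3$, a generic $A$ is a point of density of the outcomes which are reached in at least $(n-2)!$ ways. Finally, for $n\ge4$ there is an open set of pairs of velocities, each joined by infinitely many solutions which stay arbitrarily close to infinity. This gives a negative answer to a question of Duignan, Moeckel, Montgomery and Yu.
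\end{abstract}

\maketitle

\section{Introduction and Overview}

Consider $n$ masses $m_i>0$ moving in $\R^d$, $d\ge2$, according to
$$\ddot q=\nabla U(q),\qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.$$
The configuration $q$ lies in the space $\E$ defined by $\sum m_iq_i=0$, and gradients and norms on $\E$ refer to the mass inner product $\ip{x,y}=\sum m_i\,x_i\cdot y_i$. Write $\Delta$ for the collision set and $\Eh=\E\setminus\Delta$. A solution $q:\R\to\Eh$ is \emph{bi-hyperbolic} if the limits
$$A=\lim_{t\to-\infty}\dot q(t),\qquad A'=\lim_{t\to+\infty}\dot q(t)$$
exist and belong to $\Eh$. They are the leading coefficients in Chazy's expansions \cite{Chazy}, and we say that $q$ \emph{joins} $A$ to $A'$. Conservation of energy gives $\|A\|=\|A'\|$. Solutions which differ by a time translation will not be distinguished.

The solutions with a given $A$ form a \emph{beam}. Let $\HS(A)$ be the set of all $A'$ to which $A$ is joined, and let $\HS_R(A)$ be the subset reached by solutions with $\|q(t)\|>R$ for all $t$. Duignan, Moeckel, Montgomery and Yu \cite{DMMY} posed the basic question: {\it how much of the sphere of radius $\|A\|$ does $\HS(A)$ cover?} They proved that for generic $A$ it contains an open set whose closure contains $A$. They also asked whether $\bigcap_R\HS_R(A)$ can contain anything other than $A$ \cite[Problem 3]{DMMY}. (Their relation admits orbits lying entirely at infinity, which join $A$ to itself. Here we count only actual solutions.)

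For two bodies the picture is simple. The deflection is asymptotically proportional to the reciprocal of the impact parameter. So distant encounters cover a punctured neighborhood of $A$ exactly once, and no outcome lies in every $\HS_R(A)$. For more bodies, the open set of \cite{DMMY} comes from perturbing a single orbit at infinity, and it is a thin wedge with vertex $A$.

We use all of the orbits at infinity at once. A solution with $A'-A$ small is a critical point of a generating function, whose limit is a weighted sum of logarithms of the pairwise impact parameters. This limit is singular along an arrangement of subspaces, and the homology of the arrangement forces critical points to exist. That homology belongs to a simplicial complex of \emph{flexible graphs} drawn on the points $A_i$. Starting with four bodies in the plane, these graphs can carry a self-stress, and this is what makes every direction of deflection possible. A second mechanism also appears at $n=4$: one body can bind a pair which another body breaks up much later.

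The paper is arranged as follows. Section 2 constructs the generating function, using a result on half-orbits whose proof is left to the appendix. Section 3 counts its critical points in terms of a complex of graphs, and Section 4 finds homology in that complex. Section 5 returns to scattering and proves the three theorems below. None of them restricts the masses.

\begin{main}\label{thA}
Let $n\ge4$. Suppose that the points $A^0_1,\dots,A^0_n$ of $A^0\in\Eh$ lie in a plane, and that no $n-1$ of them lie on a line. For every $R$ there is a neighborhood $\mathcal U$ of $A^0$ in $\Eh$ such that $A'\in\HS_R(A)$ whenever $A,A'\in\mathcal U$ are distinct and $\|A\|=\|A'\|$.
\end{main}

So in the planar problem a generic beam attains \emph{every} energetically possible outcome near $A$, apart possibly from $A$ itself. In higher dimensions the same is true for an open set of beams. Without any planarity assumption we have the following.

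\begin{main}\label{thB}
Let $n\ge3$, and suppose that no three points of $A\in\Eh$ lie on a line. For every $R$, the set of $A'$ to which $A$ is joined by at least $(n-2)!$ solutions with $\inf\|q\|>R$ has density one at $A$ in the sphere of radius $\|A\|$.
\end{main}

\begin{main}\label{thC}
Let $n\ge4$. The manifold $\{(A,A')\in\Eh\times\Eh:\|A\|=\|A'\|\}$ has a nonempty open subset $\mathcal O$ such that $A'\in\HS_R(A)$ for all $(A,A')\in\mathcal O$ and all $R$.
\end{main}

In particular, $\bigcap_R\HS_R(A)$ has nonempty interior for an open set of beams, and each pair in $\mathcal O$ is joined by infinitely many solutions. These results concern scattering near infinity. They do not decide whether $\HS(A)$ is dense in the whole sphere.

{\sc Related Work.} Density of the image is the last of the four questions in Montgomery's book \cite{Mont}. The one-sided problem, with a prescribed initial configuration and final velocity, was solved by Maderna and Venturelli \cite{MV} and again by Polimeni and Terracini \cite{PT}. For the two-sided problem, Lie and Yu \cite{LY} recently joined arbitrary pairs in the plane for strong force potentials, and they describe the Newtonian case as largely open. Moeckel \cite{Moeckel} studies scattering in the isosceles problem, and Chen and Yu \cite{CY} treat restricted problems.

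Several of our ingredients are borrowed. The first-order deflection is the classical eikonal approximation, which appears in another form in \cite{DMMY}. The function $S$ of Section 2 is a renormalized action in the spirit of \cite{Herbst,PT}. Critical points of sums of logarithms of linear forms were counted by Varchenko \cite{Var}. Our notion of rigidity is that of parallel redrawing \cite{Whiteley}, and the combinatorial input consists of theorems from \cite{BBLSW,Crapo,Zas}. Impulsive encounters with binaries are standard in stellar dynamics \cite{Heggie}. Shadowing of chains of elastic encounters is treated in \cite{Bolotin}, and F\'ejoz, Knauf and Montgomery \cite{FKM} suggested that limiting trajectories should also be allowed to contain bound clusters.

\section{A generating function for small deflections}

The rescaling $x(t)=\eps q(t/\eps)$ preserves velocities and turns Newton's equations into
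\begin{equation}\label{eq_eps}
\ddot x=\eps\nabla U(x).
\end{equation}
Let $\Omega$ be the open set of $(B,C)\in\Eh\times\E$ such that $C+tB\notin\Delta$ for all $t\ge0$. The next result is proved in the appendix.

\begin{proposition}\label{prop_half}
For $(B,C)$ in a relatively compact open subset of $\Omega$ and $|\eps|$ small, there are solutions $x(t)=x(t;\eps,B,C)$, $t\ge0$, of \eqref{eq_eps} and a continuous function $S(\eps,B,C)$ with the following properties.
\begin{enumerate}
\item[(i)] $x(0)=C$ and, uniformly in the parameters, $\dot x(t)=B+O(\eps/(1+t))$ and $\dist(x(t),\Delta)\ge \mathrm{const}\cdot(1+t)$.
\item[(ii)] $\nabla_CS$ exists, is smooth in $(\eps,B,C)$, and satisfies $\dot x(0)=B-\eps\nabla_CS$.
\item[(iii)] $S(0,B,C)=\int_0^\infty\big(U(C+tB)-U(B)/(1+t)\big)\,dt$.
\end{enumerate}
\end{proposition}

Until the end of Section 4, fix $A\in\Eh$ whose points are not all on a line. Let $\V=A^\perp\subset\E$ be its space of impact parameters. For an unordered pair $e=ij$, let $\ell_eC$ be the orthogonal projection of $C_i-C_j$ to $(A_i-A_j)^\perp\subset\R^d$. Thus $|\ell_eC|$ is the least distance between bodies $i$ and $j$ along the free motion $C+tA$. Put
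$$Z=\bigcup_e\{C\in\V:\ell_eC=0\},\qquad c_e=\frac{2m_im_j}{|A_i-A_j|},\qquad c=\sum_ec_e,$$
and define
$$W(C)=-\sum_ec_e\log|\ell_eC|,\qquad C\in\V\setminus Z.$$

Consider any sequence of pairs $A^k\ne A'^k$ of equal norm such that
\begin{equation}\label{eq_seq}
A^k\to A,\qquad A'^k\to A,\qquad \delta_k=\frac{A^k-A'^k}{\eps_k}\to\delta,\qquad\text{where }\eps_k=\|A^k-A'^k\|.
\end{equation}
Since $\delta_k\perp A^k+A'^k$, the limit $\delta$ is a unit vector of $\V$. Set
$$\Phi(C)=\ip{\delta,C}+W(C).$$

\begin{proposition}\label{prop_gen}
Let $\mathcal G$ be a relatively compact open subset of $\V\setminus Z$. For large $k$ there are smooth functions $\Phi_k$ on $\mathcal G$, converging to $\Phi$ with all derivatives, such that each critical point of $\Phi_k$ determines a solution joining $A^k$ to $A'^k$. Different critical points give different solutions, and these solutions satisfy $\|q(t)\|\ge\mathrm{const}/\eps_k$ for all $t$.
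\end{proposition}

\begin{proof}
If $C\notin Z$, both $(A,C)$ and $(-A,C)$ are in $\Omega$. So for large $k$ we have the half-orbits
$$x^+(t)=x(t;\eps_k,A'^k,C),\quad t\ge0,\qquad x^-(t)=x(-t;\eps_k,-A^k,C),\quad t\le0.$$
Define
$$\Phi_k(C)=\ip{\delta_k,C}+S(\eps_k,A'^k,C)+S(\eps_k,-A^k,C).$$
For $e=ij$ we have, as $T\to\infty$,
$$\int_{-T}^T\frac{m_im_j\,dt}{|C_i-C_j+t(A_i-A_j)|}=c_e\log\frac{2T|A_i-A_j|}{|\ell_eC|}+o(1).$$
By Proposition \ref{prop_half}, $\Phi_k$ therefore converges to $\Phi$ plus a constant, which we subtract.

By (ii), the gradient of $\Phi_k$ in $\E$ is $(\dot x^-(0)-\dot x^+(0))/\eps_k$. At a critical point of the restriction to $\V$, this jump in velocity is a multiple of $A$. The two half-orbits start at the same point and have the same energy, so the jump is also orthogonal to $\dot x^-(0)+\dot x^+(0)=2A+o(1)$. Hence it vanishes, and the halves form a single solution $x$ of \eqref{eq_eps}.

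Then $q(t)=x(\eps_kt)/\eps_k$ joins $A^k$ to $A'^k$, and the bound on $\|q\|$ follows from (i). Finally $\ip{\dot x,A}>0$, so $x$ crosses $\V$ only once and determines $C$.
\end{proof}

\section{Critical points of the limiting function}

Regard a set $F$ of pairs as a graph on $\{1,\dots,n\}$, and put
$$\V_F=\{C\in\V:\ell_eC=0\text{ for all }e\in F\}.$$
The condition says that $C_i-C_j=t_{ij}(A_i-A_j)$ along the edges of $F$, for some scalars $t_{ij}$. We may identify $\V$ with $(\R^d)^n$ modulo translations and multiples of $A$. Call $F$ \emph{rigid} if $\V_F=0$, and \emph{flexible} otherwise. A rigid graph is connected.

The complete graph on a noncollinear set of points forces all of its $t_{ij}$ to be equal. This is immediate for a nondegenerate triangle. If $i,j,k$ are collinear, a point $l$ off their line gives $t_{ij}=t_{il}=t_{ik}$. In particular, the complete graph on all $n$ points is rigid.

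For a unit vector $\delta\in\V$, define the simplicial complex
$$K_\delta=\{F:\delta\text{ is not orthogonal to }\V_F\}.$$
Its vertices are pairs and its faces are graphs. Let $b(\delta)$ be the sum of its reduced Betti numbers. All homology has rational coefficients.

\begin{proposition}\label{prop_crit}
Consider a sequence \eqref{eq_seq} and any $R>0$.
\begin{enumerate}
\item[(a)] If $b(\delta)>0$, then $A'^k\in\HS_R(A^k)$ for all large $k$.
\item[(b)] If $\delta$ is a regular value of $-\nabla W$, then for all large $k$ at least $b(\delta)$ solutions with $\inf\|q\|>R$ join $A^k$ to $A'^k$.
\end{enumerate}
\end{proposition}

The proof takes place on the affine hyperplane $H=\{y\in\V:\ip{\delta,y}=1\}$. Let $X=H\cap Z$, and give $H\setminus X$ the Riemannian metric
$$|\zeta|_y^2=\sum_e\frac{|\ell_e\zeta|^2}{|\ell_ey|^2}.$$
This metric is complete. Indeed, the functions $\log|\ell_ey|$ are Lipschitz, and since the complete graph is rigid, a closed set on which they are all bounded is compact. We first check that nothing escapes to the ends of $H\setminus X$, even when $\delta$ is in special position.

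\begin{lemma}\label{lem_PS}
Outside a compact subset of $H\setminus X$, the norm of $dW$ in this metric is bounded below by a positive constant.
\end{lemma}

\begin{proof}
Let $y_k$ leave every compact set. Along a subsequence, we will find vectors $\zeta_k\perp\delta$ and a nonempty set $G$ of pairs such that
$$\ell_e\zeta_k=\ell_ey_k+o(|\ell_ey_k|)\quad(e\in G),\qquad \ell_e\zeta_k=o(|\ell_ey_k|)\quad(e\notin G).$$
Then $|\zeta_k|_{y_k}$ is bounded and $dW(y_k)\zeta_k\to-\sum_{e\in G}c_e\neq0$, which proves the lemma.

If $y_k\to y\in X$, take $\zeta_k=y_k-y$ and $G=\{e:\ell_ey=0\}$.

Otherwise we may assume that $\|y_k\|\to\infty$ and $y_k/\|y_k\|\to\hat y$. Let $F=\{e:\ell_e\hat y=0\}$, which is not the complete graph. If $\delta\perp\V_F$, let $\zeta_k$ be the orthogonal projection of $y_k$ to $\V_F$. Then $\zeta_k/\|y_k\|\to\hat y$, and we take $G$ to be the complement of $F$. If $\delta$ is not orthogonal to $\V_F$, choose $y\in\V_F\cap H$, put $\zeta_k=y_k-y$, and let $G$ consist of all pairs.
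\end{proof}

\begin{lemma}\label{lem_Morse}
Let $f$ be a smooth function on $H\setminus X$ which equals $W$ outside a compact set and has no degenerate critical points. Then $f$ has at least $b(\delta)$ critical points.
\end{lemma}

\begin{proof}
The set $X$ is the union of the affine spaces $X_e=\{y\in H:\ell_ey=0\}$. Those with $e\in F$ have a common point exactly when $F\in K_\delta$. By the nerve theorem \cite{Bj}, $X$ is homotopy equivalent to $K_\delta$.

Let $N_e=\{y\in H:|\ell_ey|<\rho\}$ and $N=\bigcup_eN_e$. If $F\notin K_\delta$, then
$$1=\ip{\delta,y}\le\mathrm{const}\cdot\max_{e\in F}|\ell_ey|\qquad\text{on }H.$$
So for small $\rho$ the sets $\bigcap_FX_e\subset\bigcap_FN_e$ are either both empty or both nonempty and convex. By Mayer--Vietoris, the inclusion $X\subset N$ is an isomorphism on homology.

For large $T$, the set $N_T=\{f\ge T\}\cup X$ equals $\{W\ge T\}\cup X$. It is a neighborhood of $X$, and it lies in $N$ because $W\ge T$ forces $\min_e|\ell_ey|\le e^{-T/c}$. Hence $\tilde H_*(X)$ injects into $\tilde H_*(N_T)$. Since $H$ is contractible, excision gives
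$$\tilde H_{*-1}(N_T)\cong H_*(H,N_T)\cong H_*(H\setminus X,\{f\ge T\}).$$
By Lemma \ref{lem_PS}, $f$ satisfies the Palais--Smale condition on a complete manifold and has finitely many critical points. Take $T$ above all critical values. Morse theory \cite{Palais}, applied to $-f$, bounds the dimension of the last group by the number of critical points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_crit}]
For $s>0$ and $y\in H\setminus X$,
\begin{equation}\label{eq_split}
\Phi(sy)=s-c\log s+W(y),
\end{equation}
and the function of $s$ has a nondegenerate minimum at $s=c$.

(a) Let $\mathcal K_0$ be the compact set of Lemma \ref{lem_PS}. Choose a smooth function $\chi$ with compact support $\mathcal K\subset H\setminus X$ and equal to $1$ near $\mathcal K_0$. For large $k$ and $y$ near $\mathcal K$, the function $s\mapsto\Phi_k(sy)$ has a unique critical point $s_k(y)$ near $c$, depending smoothly on $y$. The functions
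$$f_k(y)=\Phi_k(s_k(y)y)-c+c\log c$$
converge to $W$ in $C^1$, and their critical points give critical points of $\Phi_k$.

Put $f=W+\chi\cdot(f_k-W)$. For large $k$ it has no critical point outside $\mathcal K_0$. By Lemma \ref{lem_Morse} it must have one in $\mathcal K_0$, near which $f=f_k$. Now apply Proposition \ref{prop_gen}.

(b) The critical points of $\Phi$ are nondegenerate by hypothesis. By \eqref{eq_split} the same holds for $W|_{H\setminus X}$, so Lemma \ref{lem_Morse} gives at least $b(\delta)$ of them. Each persists as a critical point of $\Phi_k$, and Proposition \ref{prop_gen} applies again.
\end{proof}

\begin{example}\label{ex_34}\rm
In the plane each $\ell_e$ can be viewed as a linear form, as can $\delta$. The critical point equation is $\sum_e(c_e/\ell_eC)\,\ell_e=\delta$.

For $n=3$ the three forms are coordinates on $\V$. Writing $\delta=\sum\delta_e\ell_e$, we find one solution if every $\delta_e\ne0$, and none otherwise. So our method does not give Theorem \ref{thA} for three bodies.

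For $n=4$, with no three points collinear, there are six forms in dimension five. They satisfy a single relation $\sum\rho_e\ell_e=0$, with all $\rho_e\ne0$. This is the self-stress mentioned in the introduction. Now $c_e/\ell_eC=\delta_e+s\rho_e$ for some $s$, and the relation becomes
$$\sum_e\frac{c_e}{s+\delta_e/\rho_e}=0.$$
Since $\delta\ne0$, the poles are not all equal, and there is a root between any two consecutive poles. So every $\delta$ is attained, and a generic one is attained five times.
\end{example}

\section{Complexes of flexible graphs}

\begin{proposition}\label{prop_hom}\hfill
\begin{enumerate}
\item[(a)] If $n\ge4$, the points $A_i$ lie in a plane, and no $n-1$ of them lie on a line, then $b(\delta)>0$ for every unit vector $\delta\in\V$.
\item[(b)] If $n\ge3$ and no three of the $A_i$ lie on a line, then $b(\delta)\ge(n-2)!$ for all unit vectors $\delta$ outside a finite union of proper subspaces of $\V$.
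\end{enumerate}
\end{proposition}

In both cases we will trap $K_\delta$ between two complexes and show that homology passes injectively from the smaller to the larger.

Let $\lambda=(\lambda_e)$ be a finite family of nonzero linear forms spanning the dual of a real vector space of dimension $r\ge2$. The \emph{closure} $\cl F$ of a set $F$ of indices consists of all $e$ for which $\lambda_e$ is in the span of the forms indexed by $F$. A \emph{flat} is a set equal to its closure, and a \emph{circuit} is a minimal dependent set. Being equal or lying in a common circuit is an equivalence relation on the indices, and $\lambda$ is \emph{connected} if there is only one class. Let $K(\lambda)$ be the complex of nonspanning subsets. For a nonzero form $\alpha$, let $K(\lambda,\alpha)\subset K(\lambda)$ consist of the subsets whose span does not contain $\alpha$.

We use three published results.
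\begin{itemize}
\item (Zaslavsky \cite{Zas}.) The number of bounded regions into which the hyperplanes $\lambda_e=0$ cut $\{\alpha=1\}$ is the beta invariant of the matroid of the family $\lambda\cup\{\alpha\}$.
\item (Crapo \cite{Crapo}.) The beta invariant of a connected matroid with at least two elements is positive.
\item (Babson, Bj\"orner, Linusson, Shareshian and Welker \cite{BBLSW}; in homology, independently Turchin.) For $n\ge3$, the complex $\Delta_n^2$ of graphs on $n$ vertices which are not $2$-connected is homotopy equivalent to a wedge of $(n-2)!$ spheres of dimension $2n-5$.
\end{itemize}

\begin{lemma}\label{lem_top}
Let $K'$ be a subcomplex of $K(\lambda)$. Suppose $\psi$ is an order preserving map from the nonempty faces of $K'$ to themselves, such that $F\subset\psi(F)=\psi(\psi(F))$ and every $\psi(F)$ is a flat. Then $\tilde H_{r-2}(K')\to\tilde H_{r-2}(K(\lambda))$ is injective.
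\end{lemma}

\begin{proof}
Identify a poset with its order complex, and a complex with its poset of nonempty faces. Recall that order preserving maps $\psi_1\le\psi_2$ are homotopic \cite{Bj}. Thus $\psi$ is a homotopy equivalence from $K'$ to its image $Q'$.

Let $Q\supset Q'$ be the poset of nonempty nonspanning flats. It has dimension $r-2$, so the inclusion $Q'\subset Q$ is injective on $\tilde H_{r-2}$. Since $\cl F\subset\psi(F)$, the composite $K'\to Q'\subset Q$ is homotopic to the composite of $K'\subset K(\lambda)$ with $\cl:K(\lambda)\to Q$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem_sandwich}
If $\lambda$ is connected, $\alpha\ne0$, and $K(\lambda,\alpha)\subset K\subset K(\lambda)$, then $\tilde H_{r-2}(K)\ne0$.
\end{lemma}

\begin{proof}
The form $\alpha$ lies in a circuit with some of the $\lambda_e$, so $\lambda\cup\{\alpha\}$ is connected. By the theorems of Zaslavsky and Crapo, there is a bounded region in $\{\alpha=1\}$. Its boundary is an $(r-2)$-cycle in the union of the hyperplanes $\lambda_e=0$. This cycle does not bound there, because it links an interior point of the region. The nerve of the union is $K(\lambda,\alpha)$, so $\tilde H_{r-2}(K(\lambda,\alpha))\ne0$. Apply Lemma \ref{lem_top} with $\psi=\cl$, and note that the resulting injection factors through $\tilde H_{r-2}(K)$.
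\end{proof}

For a noncollinear configuration of $n$ distinct points in a plane, let $\lambda_e$ denote the form $\ell_e$ of the planar problem. Here $r=2n-3$, and $K(\lambda)$ is the complex of flexible graphs.

\begin{lemma}\label{lem_conn}
If $n\ge4$ and no $n-1$ of the points are collinear, then $\lambda$ is connected.
\end{lemma}

\begin{proof}
There are four points of which no three are collinear. This is clear if no line contains three of the points. Otherwise, take such a line, two points off it, and two points on it which avoid the line through those two.

The six edges on these four points span a space of dimension five. Any five of them form two triangles with a common side, which is a rigid graph on these points. So the six edges are a circuit.

Now add the other points one at a time. Suppose the edges within a set $I$, which contains the first four points, lie in one class. Let $p\notin I$ and $j\in I$. Both $I$ and $(I\setminus\{j\})\cup\{p\}$ are noncollinear, and their complete graphs share an edge. Together they force all of their scalars $t_{kl}$ to agree, so the edge $pj$ lies in their closure. Hence $pj$ belongs to a circuit on $I\cup\{p\}$. The edges at $p$ are independent, since their other endpoints can be moved separately. So this circuit contains an edge within $I$.
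\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_hom}]
(a) Let $\Pi$ be the plane of the $A_i$, and split each vector into components along $\Pi$ and $\Pi^\perp$. Then $\V_F=\V_F^\parallel\oplus\V_F^\perp$. The first summand is the corresponding space of the planar problem. The second consists of the centered configurations in $\Pi^\perp$ which are constant on the components of $F$.

If $\delta^\parallel\ne0$, put $\alpha=\ip{\delta^\parallel,\cdot}$. A graph which is rigid in the plane is connected, so it has $\V_F=0$. Hence $K(\lambda,\alpha)\subset K_\delta\subset K(\lambda)$, and Lemmas \ref{lem_sandwich} and \ref{lem_conn} apply.

If $\delta^\parallel=0$, use instead the forms $\gamma_{ij}(x)=x_i-x_j$ on $\{x\in\R^n:\sum m_ix_i=0\}$. This family is connected, because any two edges of the complete graph lie on a cycle, and $K(\gamma)$ is the complex of disconnected graphs. Choose $u\in\Pi^\perp$ for which $\alpha(x)=\sum m_i(u\cdot\delta_i)x_i$ is not zero. Then $K(\gamma,\alpha)\subset K_\delta\subset K(\gamma)$, and Lemma \ref{lem_sandwich} applies again.

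(b) Take $\delta$ outside the orthogonal complements of the nonzero spaces $\V_F$. Then $K_\delta$ is the complex of all flexible graphs. Choose a linear map $P:\R^d\to\R^2$ such that no three of the points $PA_i$ are collinear, and let $\lambda$ be the planar family of $PA$. We claim that
$$\Delta_n^2\subset K_\delta\subset K(\lambda).$$
A disconnected graph is flexed by translating one component, and a graph with a cut vertex is flexed by dilating one side about that vertex. This gives the first inclusion. For the second, suppose $F$ is rigid for $PA$ and $C_i-C_j=t_{ij}(A_i-A_j)$ on $F$. Applying $P$ shows that the $t_{ij}$ are all equal. Since $F$ is connected, it is rigid for $A$.

For $F\in\Delta_n^2$, let $\psi(F)$ be obtained by completing each block of $F$ to a complete graph. This operation preserves $\Delta_n^2$, preserves order and is idempotent. To see that $\psi(F)$ is a flat, let $ij\notin\psi(F)$. Either $i$ and $j$ are in different components, or a cut vertex $k$ separates them. In the first case, translate the component of $j$ transversely to the edge $ij$. In the second, dilate the side containing $j$ about $PA_k$. The resulting vector is annihilated by all forms in $\psi(F)$. It is not annihilated by $\lambda_{ij}$, since no three points are collinear.

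By Lemma \ref{lem_top}, the group $\tilde H_{2n-5}(\Delta_n^2)$, of dimension $(n-2)!$, injects into the homology of $K(\lambda)$. It therefore injects into the homology of $K_\delta$.
\end{proof}

\section{Hyperbolic Scattering}

\subsection{Small Deflections}

\begin{proof}[Proof of Theorem \ref{thA}]
If the theorem failed, there would be pairs $A^k\ne A'^k$ of equal norm, converging to $A^0$, with $A'^k\notin\HS_R(A^k)$. A subsequence satisfies \eqref{eq_seq} with $A=A^0$. This contradicts Propositions \ref{prop_hom}(a) and \ref{prop_crit}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Call a unit vector $\delta\in\V$ good if it is a regular value of $-\nabla W$ and $b(\delta)\ge(n-2)!$. Since $\nabla W$ is homogeneous, its critical values form a cone, which has measure zero by Sard's theorem. With Proposition \ref{prop_hom}(b), this shows that almost every unit vector is good.

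Apply Proposition \ref{prop_crit}(b) with $A^k=A$. For each good $\delta$, we find that $A$ is joined to $A'$ by at least $(n-2)!$ solutions with $\inf\|q\|>R$, as soon as $A'$ is close enough to $A$ on the sphere and $(A-A')/\|A-A'\|$ is close enough to $\delta$.

Given $\eta>0$, choose a compact set of good directions of relative measure greater than $1-\eta$, and cover it by finitely many of these neighborhoods. In polar coordinates on the sphere centered at $A$, we see that the lower density in question is at least $1-\eta$.
\end{proof}

\subsection{Temporary Capture}

The solutions of Theorem \ref{thC} look as follows. Bodies 1 and 2 are slow, and the others have a large speed $\sigma$. Each fast body passes body 1 once and gives it a kick. The first kick binds bodies 1 and 2. The last one, which comes after a large number $k$ of revolutions, sets them free. The point is that the outcome can be controlled uniformly in $k$. We drop the center of mass condition until the end of the proof.

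{\sc The kicked Kepler problem.} Put $x=q_1-q_2$ and $\mu=m_1+m_2$. Between kicks, $\ddot x=-\mu x/|x|^3$, with energy $\mathcal E=\frac12|\dot x|^2-\mu/|x|$. The $j$-th kick, $3\le j\le n$, adds a vector $f_j$ to $\dot q_1$, and hence to $\dot x$.

The kicks $3,\dots,n-1$ occur at times $1=t_3<\dots<t_{n-1}$. Let $z=(x,\dot x)$ be the state just after time $t_3$. We require the orbit to be a hyperbola before $t_3$, with incoming velocity $v^-$. After kick $j<n$ it is to be an ellipse, with energy $\mathcal E_j$ and eccentricity in $(0,1)$. The last kick is applied at the point of the last ellipse with mean anomaly $\varphi$. It is to produce a hyperbola, with outgoing velocity $v^+$. Neither hyperbola may be rectilinear. Write $x_j$ for the position at kick $j$.

\begin{lemma}\label{lem_model}
There is such a motion, with all $f_j\ne0$, at which the map
\begin{equation}\label{eq_model}
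(z,t_4,\dots,t_{n-1},\varphi)\mapsto(v^-,\mathcal E_3,\dots,\mathcal E_{n-1},v^+),
\end{equation}
with the $f_j$ held fixed, has nonzero Jacobian. Moreover there are pairwise linearly independent unit vectors $\omega_j\perp f_j$ such that $\omega_j$ is not parallel to $x_j$.
\end{lemma}

\begin{proof}
Start with one unperturbed ellipse of eccentricity in $(0,1)$. Choose $z$, the $t_j$ and $\varphi$, and let $(x_j,v_j)$ be the corresponding states. Arrange that $v_3$ and $v_n$ are linearly independent. In the plane of the ellipse, choose pairwise independent unit vectors $g_j$, with $g_j$ neither parallel nor perpendicular to $x_j$, and unit vectors $\omega_j\perp g_j$. Put
$$f_3=g_3/\eta,\qquad f_n=g_n/\eta,\qquad f_j=\eta g_j\quad(3<j<n).$$
For small $\eta>0$ the motion has the required form.

As $\eta\to0$, the functions
$$v^-+f_3,\qquad \mathcal E_3,\qquad(\mathcal E_j-\mathcal E_{j-1})/\eta\quad(3<j<n),\qquad v^+-f_n$$
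converge in $C^1$ to $v_3$, $\mathcal E_3$, $g_j\cdot v_j$ and $v_n$. For the first and last of these, rescale time by $\eta$. The coupling constant becomes $\eta^2\mu$, so by Proposition \ref{prop_half} for two bodies, the velocity changes along the hyperbola by $\eta$ times a smooth function of the data.

In the limit, $(v_3,\mathcal E_3,v_n)$ does not depend on the $t_j$, and
$$\frac{\partial(g_j\cdot v_j)}{\partial t_j}=-\frac{\mu\,g_j\cdot x_j}{|x_j|^3}\ne0.$$
So it remains to show that $(z,\varphi)\mapsto(v_3,\mathcal E_3,v_n)$ is a local diffeomorphism. Both sides have dimension $2d+1$, and it suffices to find a smooth local left inverse.

By Hamilton's theorem, the velocity moves on a circle $|v|^2-2a\cdot v+2\mathcal E_3=0$ in the plane spanned by $v_3$ and $v_n$. The two independent points $v_3,v_n$ determine the center $a$ by linear equations. At each point of the circle, $x$ is parallel to the tangent and $|x|$ is determined by the energy. This recovers $z$ and $\varphi$, up to a locally constant sign.
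\end{proof}

{\sc Pseudo-orbits.} Fix these vectors $\omega_j$. We describe a velocity $v$ of body $j\ge3$, close to $\sigma\omega_j$, by its projection $y_j$ to $\omega_j^\perp$ and by $\kappa_j=\frac12m_j(|v|^2-\sigma^2)$. For bounded $(y_j,\kappa_j)$ we have $v=\sigma\omega_j+O(1)$. Let $w$ be the velocity of the center of mass of bodies 1 and 2, and let $\nu$ be the mean motion on the last ellipse of the model.

Our parameters are
$$\xi=\big(z,\ t_4,\dots,t_{n-1},\ \varphi,\ w,\ \theta,\ (f_j,y_j,\kappa_j,u_j)_{j\ge3}\big),$$
with $f_j,y_j\in\omega_j^\perp$, $u_j\in\R^d$ and $\theta\in\R$. There are $3d(n-1)$ of them. They range over a small closed ball $\mathcal B$. At its center $\xi_0$ we have the values of Lemma \ref{lem_model}, together with $\theta=2\pi/\nu$ and $w=y_j=\kappa_j=u_j=0$.

Given large $\sigma$ and a large integer $k$, put
$$t_n=k\theta,\qquad\tau=\sigma^{-2/3},\qquad I_j=[t_j-\tau,t_j+\tau],\qquad p_j=2m_jf_j/|f_j|^2.$$
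Let $\chi$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. We associate a pseudo-orbit to $\xi$ by three rules.
\begin{enumerate}
\item At time $0$, the center of mass of bodies 1 and 2 is at the origin with velocity $w$, and their relative state is that of the model. Body $j\ge3$ is at $-\sigma t_j(\omega_j+u_j)$, with velocity given by $(y_j,\kappa_j)$.
\item The force between a body $j\ge3$ and any other body, at distance $r$, is multiplied by $\chi(r/\sigma\tau)$. We call such a force \emph{softened}. As an exception, during $I_j$ the forces between body $j$ and bodies 1, 2 are left unchanged.
\item At time $t_j-\tau$, body $j$ is moved to $q_1+p_j/\sigma-\tau(\dot q_j-\dot q_1)$, keeping its velocity. Let $J_j$ be the displacement. For $j=n$ we first reset the mean anomaly of the pair to $\varphi$, keeping its other elements and the state of its center of mass.
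\end{enumerate}
Let $M$ be the mean anomaly just before it is reset, lifted continuously from time $t_{n-1}+\tau$. Superscripts $\pm$ will denote limits along the pseudo-orbit as $t\to\pm\infty$. Define
$$\Psi_{\sigma,k}(\xi)=\Big(v^-,\ w^-,\ \frac{v^+}{|v^+|},\ (y_j^-,\kappa_j^-,y_j^+,\kappa_j^+)_{j};\ \Big(\frac{J_j}{\sigma t_j}\Big)_{j},\ \frac{M-\varphi-2\pi k}{k}\Big).$$
The target also has dimension $3d(n-1)$.

In the model, kick $j$ adds $m_1f_j/\mu$ to the velocity of the center of mass of the pair. Let $D_j(\xi)$ be the resulting jump in the pair's total energy $\frac12\mu|w|^2+(m_1m_2/\mu)\mathcal E$. Using the model's values of $v^\pm$, put
$$\Psi(\xi)=\Big(v^-,\ w,\ \frac{v^+}{|v^+|},\ \Big(y_j,\kappa_j,y_j-\frac{m_1}{m_j}f_j,\kappa_j-D_j\Big)_{j};\ (u_j)_j,\ \nu\theta-2\pi\Big).$$

\begin{lemma}\label{lem_conv}
For large $\sigma$ and $k$, the map $\Psi_{\sigma,k}$ is defined and continuous on $\mathcal B$. It converges uniformly to $\Psi$ as $\min(\sigma,k)\to\infty$.
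\end{lemma}

We postpone the proof in order to finish the theorem.

\begin{proof}[Proof of Theorem \ref{thC}]
First, $\Psi$ is a local diffeomorphism at $\xi_0$, because it has a smooth local left inverse. From $\Psi(\xi)$ we read off $w,y_j,\kappa_j,u_j,f_j$ and $D_j$. Starting from the initial energy $\frac12|v^-|^2$, these determine all of the $\mathcal E_j$ and $|v^+|$. Lemma \ref{lem_model} then recovers $z,t_j,\varphi$, and the last component gives $\theta$.

Shrink $\mathcal B$ so that $\Psi$ is an embedding. By Lemma \ref{lem_conv} and Brouwer degree, there is an open neighborhood $\mathcal N$ of $\Psi(\xi_0)$ contained in $\Psi_{\sigma,k}(\mathcal B)$ for all large $\sigma$ and $k$. Fix one such $\sigma$. Let $\mathcal N_0$ be the slice of $\mathcal N$ on which the components after the semicolon vanish. It contains $\Psi(\xi_0)$ and does not depend on $k$.

Suppose $\Psi_{\sigma,k}(\xi)\in\mathcal N_0$. Then rule (3) moves nothing. We check that the softening is also inactive, using the velocity bounds from the proof of Lemma \ref{lem_conv}. For $i=1,2$, the quantity $\omega_j\cdot(q_j-q_i)$ is increasing in $t$ and equals $\pm\sigma\tau(1+o(1))$ at $t_j\pm\tau$. So outside $I_j$ the distance is at least $\sigma\tau/2$. For two fast bodies $j$ and $l$, use
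$$q_j(t)=\sigma\omega_j(t-t_j)+O(|t-t_j|+t_j).$$
The vectors $\omega_j,\omega_l$ are independent, and
$$|t-t_j|+|t-t_l|\ge|t_j-t_l|\ge\mathrm{const}\cdot(t_j+t_l).$$
For large $\sigma$ it follows that
\begin{equation}\label{eq_far}
|q_j(t)-q_l(t)|\ge\mathrm{const}\cdot\sigma\,(t_j+t_l)\qquad\text{for all }t.
\end{equation}
Thus the pseudo-orbit is a collision-free solution of Newton's equations. Its asymptotic velocities are pairwise distinct at each end, so it is bi-hyperbolic.

A point of $\mathcal N_0$ specifies all of the incoming and outgoing velocities except for $w^+$ and $|v^+|$. These are determined by conservation of momentum and energy. Hence, among the pairs of velocity vectors with equal total momentum and equal kinetic energy, those described by $\mathcal N_0$ form a nonempty open set. Each of them is realized for every large $k$.

Passing to the center of mass frame maps this set onto an open set $\mathcal O$ of pairs $(A,A')$. By \eqref{eq_far} with $j=3$ and $l=n$, the corresponding solutions satisfy $\inf\|q\|\ge\mathrm{const}\cdot k$.
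\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_conv}]
All estimates are uniform in $\xi$ and $k$. Assume provisionally that $|\dot q_1|$, $|\dot q_2|$ and all $|\dot q_j-\sigma\omega_j|$ are bounded by a large constant. For large $\sigma$, the estimates below bound these quantities independently of that constant, so the assumption propagates for all time.

{\bf Step 1.} [Softened forces.] For any two bodies of which at least one is fast, the component of their separation along a suitable fixed direction grows at a rate of at least $\mathrm{const}\cdot\sigma$, except at the finitely many resets. A softened force is $O(\max(r,\sigma\tau)^{-2})$. So the integral of its magnitude over all time is $O(\sigma^{-2}\tau^{-1})=O(\sigma^{-4/3})$. Its total work, even on a fast body, is $O(\sigma^{-1/3})$.

{\bf Step 2.} [One kick.] Suppose that the state of the pair at $t_j-\tau$, after any reset, is close to that of the model. For $|s|\le\tau$ put
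$$Y(s)=(q_j-q_1)(t_j+s),\qquad L(s)=p_j/\sigma+s\dot Y(-\tau),\qquad\rho(s)=\sigma^{-1}+\sigma|s|.$$
By rule (3), $Y$ and $L$ agree to first order at $s=-\tau$. Since $\dot Y(-\tau)=\sigma\omega_j+O(1)$ and $0\ne p_j\perp\omega_j$, the norm $|L|$ is comparable to $\rho$.

Because $\omega_j$ is not parallel to $x_j$, bodies 1 and $j$ stay a definite distance from body 2 during $I_j$. Hence
$$\ddot Y=-(m_1+m_j)Y/|Y|^3+O(1).$$
As long as $|Y-L|\le|L|/2$, one integration gives
$$|\dot Y-\dot L|=O\big((\sigma\rho)^{-1}+\tau\big)\quad(s\le0),\qquad|\dot Y-\dot L|=O(1)\quad(s\ge0).$$
A second integration gives
$$|Y-L|=O\big(\sigma^{-2}\log\sigma+\tau^2+\max(s,0)\big)=o(\rho(s)).$$
So these estimates hold throughout $I_j$.

Substituting $s=t/\sigma^2$, we find that the change in $\dot q_1$ over $I_j$ is
$$m_j\int_{-\tau}^\tau\frac{Y\,ds}{|Y|^3}+o(1)=m_j\int_{-\infty}^\infty\frac{p_j+t\omega_j}{|p_j+t\omega_j|^3}\,dt+o(1)=f_j+o(1).$$
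The change in $\dot q_j$ is $-(m_1/m_j)f_j+o(1)$, and $q_1$, $q_2$, $\dot q_2$ change by $o(1)$.

By Step 1, the total energy of bodies $1,2,j$ changes by $o(1)$ during $I_j$. At both ends of $I_j$, the potential energy between body $j$ and the pair is $O(1/\sigma\tau)=o(1)$. Therefore $\kappa_j$ changes by $-D_j+o(1)$. Outside $I_j$, the total changes in $y_j$ and $\kappa_j$ are $o(1)$, again by Step 1.

{\bf Step 3.} [Between kicks.] Outside the intervals $I_j$, the pair solves Kepler's problem with a forcing term whose $L^1$ norm is $o(1)$. On bounded time intervals it therefore follows the model up to $o(1)$. The same is true of its limiting velocities on the two hyperbolic ends, since there $|x|$ grows linearly and the Kepler force has uniformly small tails.

On the long interval $[t_{n-1}+\tau,t_n-\tau]$, the Kepler integrals are smooth on a compact neighborhood of the last ellipse. They change by at most a constant times the $L^1$ norm of the forcing, which is $o(1)$. The derivative of the mean anomaly is the instantaneous mean motion plus a term bounded by a constant times the forcing. Hence
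$$M=k\theta(\nu+o(1))+O(1).$$
After the mean anomaly is reset, the state of the pair is within $o(1)$ of the model's state, and Step 2 applies to the last kick.

Just before body $j$ is moved, its position is $-\sigma t_ju_j+O(t_j+\sigma\tau)$. Just afterwards it is $O(t_j+\sigma\tau)$. So $J_j/\sigma t_j\to u_j$. This proves convergence of every component.

For fixed $\sigma$ and $k$, the pseudo-orbit depends continuously on $\xi$ over finite times. All mutual distances eventually grow linearly, uniformly in $\xi$, so the limiting velocities are continuous as well.
\end{proof}

{\sc Remaining Questions.} Whether $\HS(A)$ is dense in the whole sphere is not settled here. Two narrower questions are suggested by the proofs. By Proposition \ref{prop_crit}, a positive answer to the first would extend Theorem \ref{thA} to generic spatial beams.

\begin{problem}
For fixed $d\ge3$, large $n$ and generic $A$, is $b(\delta)>0$ for every $\delta$?
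\end{problem}

The beams in Theorem \ref{thC} contain two bodies whose velocities are close compared with those of the others.

\begin{problem}
For which beams does $\bigcap_R\HS_R(A)$ have nonempty interior, and how large can its measure be?
\end{problem}

\appendix

\section{Hyperbolic Half-Orbits}

\begin{proof}[Proof of Proposition \ref{prop_half}]
Let $\mathcal Z$ be the Banach space of $C^1$ paths $z:[0,\infty)\to\E$ with $z(0)=0$ and finite norm $\sup_t(1+t)^{3/4}\|\dot z(t)\|$. Such paths are $O((1+t)^{1/4})$. We seek $x(t)=C+tB+\eps z(t)$, where
\begin{equation}\label{eq_fix}
\dot z(t)=-\int_t^\infty\nabla U(x(s))\,ds.
\end{equation}

For $(B,C)$ in a compact subset of $\Omega$, bounded $z$ and small $\eps$, the points $x(s)/(1+s)$ stay in a compact subset of $\Eh$. Moreover
$$\nabla U(x(s))=(1+s)^{-2}\,\nabla U\big(x(s)/(1+s)\big).$$
So the right side of \eqref{eq_fix} is $O(1/(1+t))$, and it defines a smooth map of $(\eps,B,C,z)$ into $\mathcal Z$. At $\eps=0$ this map does not depend on $z$. The implicit function theorem gives a solution $z$ which is smooth in $(\eps,B,C)$. Then $x$ solves \eqref{eq_eps} and satisfies (i).

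Define
$$S(\eps,B,C)=\int_0^\infty\Big(\frac\eps2\|\dot z\|^2+U(x(t))-\frac{U(B)}{1+t}\Big)\,dt.$$
Since $x(t)/(1+t)=B+O((1+t)^{-3/4})$, the integrand and its derivative in $C$ are uniformly $O((1+t)^{-3/2})$. Thus $S$ is continuous, it can be differentiated in $C$ under the integral sign, and (iii) holds.

For $\zeta\in\E$, let $\xi(t)=\partial_Cx(t)\,\zeta=\zeta+\eps\,\partial_Cz(t)\,\zeta$. Using $\ddot z=\nabla U(x)$, we get
$$\partial_CS\,\zeta=\int_0^\infty\big(\ip{\dot z,\dot\xi}+\ip{\ddot z,\xi}\big)\,dt=-\ip{\dot z(0),\zeta}.$$
The boundary term at infinity vanishes because $\dot z=O(1/t)$ and $\xi=O(t^{1/4})$. Hence $\nabla_CS=-\dot z(0)$, which is smooth in all of the variables and gives (ii).
\end{proof}

\end{document}
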